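\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title{A short proof that Ricci-type connections\\ arise by reduction.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cahen, Gutt and Schwachh\"ofer \cite{CGS} have shown that a symplectic
connection of Ricci-type in dimension $2n\ge 4$ is locally the reduction
of a quadric in $\R^{2n+2}$, and that on a simply connected manifold it is
globally the reduction of a hypersurface in a flat symplectic manifold.

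We give a short proof of both statements for smooth connections. It does
not use the differential identities satisfied by the Ricci tensor; their
place is taken by one elementary lemma on the Liouville form of a
symplectic vector space.
\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a smooth connected symplectic manifold of dimension
$2n\ge 4$ and let $\nabla$ be a smooth symplectic connection on it, so that
$\nabla$ has no torsion and $\nabla\omega=0$. Write $R$ for the curvature
and $r(X,Y)=\tr[Z\mapsto R(X,Z)Y]$ for the Ricci tensor, which is
symmetric. We shall use the tensor $\gamma$ and the endomorphism $\sigma$
given by
$$
\gamma(X,Y)=\omega(\sigma X,Y)=\frac{1}{2(n+1)}\,r(X,Y).
$$
The curvature has two irreducible components, one of which is built from
$r$ \cite{Vaisman}. One calls $\nabla$ {\bf of Ricci-type} when the other
one is absent, that is, when
\begin{equation}\label{ricci}
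\begin{split}
R(X,Y)Z={}&-2\omega(X,Y)\sigma Z+\omega(Y,Z)\sigma X-\omega(X,Z)\sigma Y\\
&-\gamma(Y,Z)X+\gamma(X,Z)Y.
\end{split}
\end{equation}

Baguis and Cahen \cite{BC} produced such connections by reducing quadrics
in $\R^{2n+2}$. Cahen, Gutt and Schwachh\"ofer proved the converse, in a
local and in a global form
\cite[Theorems 4.3 and 6.1, Corollaries 5.3, 6.3 and 6.4]{CGS}:

\noindent - every Ricci-type connection is locally such a reduction, and is
real analytic;

\noindent - if $M$ is simply connected, it is the reduction of a circle or
line bundle over $M$, which lies in a flat symplectic manifold as a level
set of a function with zero third covariant derivative.

Their proof starts from three differential identities for the Ricci tensor,
obtained one after the other in \cite{CGHR}. It then uses the invariants of
the reduced connections, the equivalence theorem for analytic connections,
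and curvature computations on a frame bundle, on a contact manifold and on
its symplectisation. Later work offers other routes.

\noindent - Cahen and Schwachh\"ofer \cite[Theorem B]{CS} treat all special
symplectic connections. They derive structure equations which generalise
the three identities, and integrate them to a map into the model.

\noindent - Eastwood and Slov\'ak \cite[Theorem 2]{ES} study a connection on
a vector bundle of rank $2n+2$, which in the Ricci-type case corresponds to
the principal connection of \cite[Section 5]{CGS}. They compute its
curvature from the contracted Bianchi identity and its divergence, and find
a multiple of $\omega$ exactly when (\ref{ricci}) holds.

\noindent - One can also appeal to the theory of contact projective
structures \cite{Fox} and of parabolic contactifications \cite{CapSalac}.

In this note we reach the connection of rank $2n+2$ without the identities
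and without that theory. We start from an approximate connection and
correct it order by order. At every order the Bianchi identity gives the
same equation, which Lemma \ref{liouville} solves. No trace is taken and no
derivative of $r$ is computed; formula (\ref{ricci}) is used once, as a
Gauss equation. A single map into the quadric then gives the local model
(Theorem \ref{local}) and, by pull-back, the flat manifold (Theorem
\ref{flat} and Corollary \ref{global}). The three identities come out at
the end as a by-product.

What we claim as new is the argument of Sections \ref{sect:lemma} and
\ref{sect:parallel}. The connection it produces is the one of
\cite{CGS,ES}. Applying the Bianchi identity to a term of lowest order is a
standard device in parabolic geometry \cite{CapSlovak}, and the calculus of
forms with polynomial coefficients is that of Fedosov \cite{Fedosov}. We
take the twist by a primitive of $\omega$ from \cite[Lemma 1]{ES}, and the
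holonomy bundle and the map into the quadric from \cite[Section 5]{CGS} and
\cite{CS}. Only textbook results are used without proof.

\section{A property of the Liouville form}\label{sect:lemma}

Let $(T,\omega)$ be a symplectic vector space of dimension $2n\ge4$. We
write $Z$ both for a variable point of $T$ and for the Euler vector field,
and $\delta$ for the exterior derivative on $T$. The Liouville form
$\theta$, given by $\theta(X)=\omega(X,Z)$, satisfies
$$
\delta\theta=-2\omega,\qquad i(Z)\theta=0,\qquad i(Z)\omega=-\theta .
$$

\begin{lemma}\label{liouville}
Let $p$ be a $1$-form on $T$ with polynomial coefficients. If
$\theta\wedge p$ is closed, then $p=h\theta$ for a unique polynomial $h$.
\end{lemma}

\begin{proof}
The hypothesis reads $2\omega\wedge p+\theta\wedge\delta p=0$, and implies
$\theta\wedge\omega\wedge p=0$. Applying $i(Z)$ gives
$p(Z)\,\theta\wedge\omega=0$. Since $\omega$ has rank at least $4$, the
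form $\theta\wedge\omega$ vanishes only at the origin, so $p(Z)=0$.

The closed form $\theta\wedge p$ is thus annihilated by $i(Z)$, hence
invariant under dilations. Letting the ratio tend to $0$ we get
$\theta\wedge p=0$. In linear coordinates this says
$\theta_ip_j=\theta_jp_i$, where the $\theta_i$ are independent linear
forms. So $\theta_1$ divides $p_1$, and $p=h\theta$ with $h=p_1/\theta_1$.
\end{proof}

\section{Reduction of a quadric}\label{sect:reduction}

We recall the definition of the models \cite{BC,CGS}. Let $\Omega'$ and
$\dot\nabla$ be the standard symplectic form and flat connection of
$\R^{2n+2}$. For $A_0\in sp(\R^{2n+2},\Omega')$ put
$$
\Sigma_{A_0}=\{x\in\R^{2n+2}\mid\Omega'(x,A_0x)=1\}.
$$
At a point $x$ of this quadric let $\Hor_x$ be the $\Omega'$-orthogonal of
$x$ and $A_0x$. Then
\begin{equation}\label{split}
\R^{2n+2}=\R x\oplus\Hor_x\oplus\R A_0x,\qquad
T_x\Sigma_{A_0}=\Hor_x\oplus\R A_0x .
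\end{equation}
A {\bf local reduction} of $\Sigma_{A_0}$ is the space of orbits of the
vector field $A_0x$ in a flow box, with the form and the connection
\begin{equation}\label{reduction}
\omega^{\rm red}(X,Y)=\Omega'(\overline X,\overline Y),\qquad
\overline{\nabla^{\rm red}_XY}=
\mbox{$\Hor$-component of }\dot\nabla_{\overline X}\overline Y,
\end{equation}
where a bar denotes the lift to $\Hor$. These are well defined because the
flow $\exp\tau A_0$ preserves $\Omega'$, $\dot\nabla$ and (\ref{split}).
They are real analytic in the coordinates given by an analytic transversal.

\section{Construction of a parallel endomorphism}\label{sect:parallel}

From now on $\nabla$ is of Ricci-type. In imitation of (\ref{split}), add
two trivial line bundles to $TM$:
$$
E=\R\eps\oplus TM\oplus\R\eps' .
$$
Extend $\omega$ to a symplectic form $\Omega$ on $E$, with $\eps,\eps'$
orthogonal to $TM$ and $\Omega(\eps,\eps')=1$. Call a section $A$ of
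$sp(E,\Omega)$ {\bf admissible} if
$$
A\eps=\eps',\qquad \Omega(AX,Y)=\gamma(X,Y)\qquad(X,Y\in TM).
$$
An example is $\eps\mapsto\eps'$, $X\mapsto\sigma X$, $\eps'\mapsto0$.
For admissible $A$ we have $\Omega(\eps,AX)=-\Omega(\eps',X)=0$, so that
$AX\in\sigma X+\R\eps$. Each admissible $A$ defines a connection $D$ on
$E$, which preserves $\Omega$:
\begin{equation}\label{D}
D_X\eps=X,\quad
D_XY=\nabla_XY+\gamma(X,Y)\eps-\omega(X,Y)\eps',\quad
D_X\eps'=AX .
\end{equation}
Let $F$ be its curvature. We want to choose $A$ so as to annihilate the two
$sp(E,\Omega)$-valued forms
$$
B=DA,\qquad G=F+2\,\omega\otimes A .
$$

\begin{lemma}\label{gauss}
For every admissible $A$ and all $X,Y,Z\in TM$,
\begin{gather*}
B_X\eps=0,\qquad G(X,Y)\eps=0,\\
G(X,Y)\eps'=B_XY-B_YX,\qquad \Omega(G(X,Y)Z,Z)=0 .
\end{gather*}
\end{lemma}

\begin{proof}
From (\ref{D}) we get $B_X\eps=D_X\eps'-AX=0$ and
\begin{align*}
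F(X,Y)\eps&=D_XY-D_YX-[X,Y]=-2\omega(X,Y)\eps',\\
F(X,Y)\eps'&=D_X(AY)-D_Y(AX)-A[X,Y]\\
&=B_XY-B_YX-2\omega(X,Y)A\eps'.
\end{align*}
The $TM$-component of $F(X,Y)Z$ is
$$
R(X,Y)Z+\gamma(Y,Z)X-\gamma(X,Z)Y-\omega(Y,Z)\sigma X+\omega(X,Z)\sigma Y,
$$
and (\ref{ricci}) says that it equals $-2\omega(X,Y)\sigma Z$.
\end{proof}

Write the elements of $E$ as $v=a\eps+Z+t\eps'$. An element $C$ of
$sp(E,\Omega)$ is the same thing as a quadratic form
$\widehat C(v)=\Omega(Cv,v)$; the derivative of $\widehat C$ in a direction
$w$ of the fibre is $2\Omega(Cw,v)$. Thus $\widehat B$ and $\widehat G$ are
forms on $M$ whose coefficients are polynomials in $(a,Z,t)$. At a point
$q\in M$, and for fixed $a$ and $t$, such a form is a form on the vector
space $T_qM$ with coefficients polynomial in $Z$, so the notation of
Section \ref{sect:lemma} applies. For instance
$$
\delta\widehat B(X,Y)=2\Omega(B_YX-B_XY,v).
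$$
Lemma \ref{gauss} now says that $\widehat B$ and $\widehat G$ do not depend
on $a$ and that
\begin{equation}\label{ode}
\partial_t\widehat G=-\delta\widehat B,\qquad \widehat G|_{t=0}=0 .
\end{equation}

The connection $D$ acts by derivations on fibrewise polynomials, viewed as
sections of the symmetric algebra of $E^*$. Since $D\Omega=0$ we have
$D\widehat C=\widehat{DC}$, and $t=\Omega(\eps,\cdot)$ has derivative
$D_Xt=\Omega(X,\cdot)=\theta(X)$. Together with the Bianchi identity
$d^DF=0$ this gives
\begin{equation}\label{bianchi}
Dt=\theta,\qquad d^D\widehat G=2\,\omega\wedge\widehat B .
\end{equation}

\begin{prop}\label{key}
There is an admissible $A$ for which $DA=0$ and $F=-2\,\omega\otimes A$.
\end{prop}

\begin{proof}
We show, by induction on $k\le 3$, that $A$ can be chosen so that $t^k$
divides $\widehat B$. For $k=3$ this forces $\widehat B=0$, since
$\widehat B$ is quadratic, and then $\widehat G=0$ by (\ref{ode}).

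For $k=0$ any admissible $A$ will do. Let $k\le2$ and suppose that
$$
\widehat B\equiv t^kp \pmod{t^{k+1}},
$$
where the $1$-form $p$ has coefficients homogeneous of degree $2-k$ in $Z$.
By (\ref{ode}), $\widehat G\equiv-\frac{1}{k+1}t^{k+1}\delta p$ modulo
$t^{k+2}$. As $Dt=\theta$, it follows that
$$
d^D\widehat G\equiv-t^k\,\theta\wedge\delta p \pmod{t^{k+1}} .
$$
The coefficient of $t^k$ in (\ref{bianchi}) is therefore
\begin{equation}\label{closed}
2\omega\wedge p+\theta\wedge\delta p=0,\qquad\mbox{that is,}\qquad
\delta(\theta\wedge p)=0 .
\end{equation}
By Lemma \ref{liouville}, $p=h\theta$ with $h$ homogeneous of degree $1-k$
in $Z$ (so $h=0$ if $k=2$). The coefficients of $h$ are smooth on $M$,
because $h\mapsto h\theta$ is an injective map of vector bundles. Put
$$
A'=A+C,\qquad \widehat C=-\frac{1}{k+1}\,t^{k+1}h .
$$
Then $A'$ is admissible, since $\widehat C$ does not depend on $a$ and
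vanishes for $t=0$. Its connection is $D'_Xv=D_Xv+t\,CX$. If $k\ge1$, then
$\widehat C$ does not depend on $Z$, so $CX=0$ and $D'=D$. If $k=0$,
replacing $D$ by $D'$ changes the derivative of a polynomial by a multiple
of $t$. In both cases
$$
D'\widehat{A'}\equiv D\widehat A+D\widehat C\equiv t^kp-t^kh\theta=0
\pmod{t^{k+1}},
$$
which completes the induction.
\end{proof}

\section{Local models}\label{sect:local}

Fix $A$ and $D$ as in Proposition \ref{key}. By a {\bf contact manifold
over} $M$ we mean a manifold $N$ of dimension $2n+1$ with a contact form
$\alpha$ and a submersion $\pi:N\to M$ such that $d\alpha=2\pi^*\omega$.
Its Reeb field $\xi$ spans $\Ker\pi_*$, and a vector field $X$ on $M$ has a
unique lift $\overline X$ in $\Ker\alpha$.

On $\pi^*E$ consider the connection
$$
\widetilde D=\pi^*D+\alpha\otimes A .
$$
It preserves $\Omega$ and $A$. Since $DA=0$, its curvature is
$\pi^*F+d\alpha\otimes A=0$. So near any point of $N$ there is a symplectic
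trivialisation $g:\pi^*E\to\R^{2n+2}$ which turns $\widetilde D$ into the
ordinary derivative, and $A$ into a constant
$A_0\in sp(\R^{2n+2},\Omega')$. We may assume that $g(\eps)$ equals
$e_0=(1,0,\dots,0)$ at the given point. The $\R^{2n+2}$-valued function
$$
\Phi=g(\eps)
$$
satisfies $\Omega'(\Phi,A_0\Phi)=\Omega(\eps,\eps')=1$ and
\begin{equation}\label{dPhi}
\Phi_*\overline X=g(D_X\eps)=g(X),\qquad
\Phi_*\xi=g(\eps')=A_0\Phi .
\end{equation}
Thus $\Phi$ is a local diffeomorphism into $\Sigma_{A_0}$, and $g$ takes
the three summands of $E$ to the three summands in (\ref{split}). In
particular $\Phi$ carries $\xi$ to $A_0x$ and $\Ker\alpha$ to $\Hor$.
Furthermore
\begin{equation}\label{match}
\Omega'(\Phi_*\overline X,\Phi_*\overline Y)=\omega(X,Y),\qquad
\dot\nabla_{\Phi_*\overline X}\,\Phi_*\overline Y=g(D_XY),
\end{equation}
and by (\ref{D}) the $\Hor$-component of $g(D_XY)$ is
$g(\nabla_XY)=\Phi_*\overline{\nabla_XY}$. These are the formulas
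(\ref{reduction}), and we obtain:

\begin{theorem}\label{local}
Let $(M,\omega,\nabla)$ be a smooth symplectic manifold of dimension
$2n\ge4$ with a connection of Ricci-type. Each point of $M$ has a
neighbourhood which is isomorphic, by a symplectic and affine
diffeomorphism, to a local reduction around $e_0$ of a quadric
$\Sigma_{A_0}\subset\R^{2n+2}$.
\end{theorem}

\begin{proof}
On a ball $U$ around the point $q_0$ write $2\omega=d\lambda$. Take
$N=U\times I$, where $I$ is an interval around $0$ with coordinate $\tau$,
and $\alpha=d\tau+\lambda$; then $\xi=\partial_\tau$. After shrinking $U$
and $I$, the map $\Phi$ is a diffeomorphism of $N$ onto an open subset of
$\Sigma_{A_0}$, with $\Phi(q_0,0)=e_0$. By (\ref{dPhi}) this subset is a
flow box with space of orbits $U$, and by (\ref{match}) the reduced form
and connection are $\omega$ and $\nabla$.
\end{proof}

\begin{corollary}
$M$ has a real analytic structure in which $\omega$ and $\nabla$ are
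analytic.
\end{corollary}

\begin{proof}
The local reductions are analytic. The transition maps between them are
affine, hence linear in normal coordinates, hence analytic.
\end{proof}

\section{A circle or line bundle over $M$}\label{sect:bundle}

We use the classical holonomy theorems
\cite[Chapter II, Theorems 4.2, 7.1 and 8.1]{KN} in the following form.
Over a simply connected base, the holonomy group of a connection is a
connected Lie group. The frames obtained from a given one by parallel
transport form a principal bundle with this group, to which the connection
reduces. The Lie algebra of the group is spanned by the values of the
curvature in these frames.

\begin{prop}\label{bundle}
If $M$ is simply connected, some principal circle or line bundle
$\pi:N\to M$ is a contact manifold over $M$, and its fibres are the orbits
of the Reeb field.
\end{prop}

\begin{proof}
Let $N$ be the holonomy bundle of $D$ through a symplectic frame of $E$.
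Being parallel, $A$ has the same matrix $A_0\ne0$ in all frames of $N$.
Since $F=-2\,\omega\otimes A$, the holonomy algebra is $\R A_0$, and the
group is a circle or a line. Write the connection form of $N$ as
$-\alpha A_0$. The structure equation becomes $d\alpha=2\pi^*\omega$, and
$\alpha$ equals $1$ on the fundamental field of $-A_0$. So $\alpha$ is a
contact form and this field is its Reeb field.
\end{proof}

\section{The flat symplectic manifold}\label{sect:flat}

Let $(N,\alpha)$ be any contact manifold over $M$. Put $P=N\times\R$, with
coordinate $s$ on $\R$, and identify $N$ with $\{s=0\}$. Each local
trivialisation $g$ of Section \ref{sect:local} gives a map
$$
\Psi(y,s)=e^s\,\Phi(y)
$$
from an open subset of $P$ to $\R^{2n+2}$. Its differential sends
$\partial_s$, $\overline X$, $\xi$ to $e^sg(\eps)$, $e^sg(X)$,
$e^sg(\eps')$, so $\Psi$ is a local diffeomorphism. Two choices of $g$
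differ locally by a constant symplectic matrix. Hence
$$
\mu=\Psi^*\Omega',\qquad \nabla^1=\Psi^*\dot\nabla
$$
are a symplectic form and a flat symplectic connection defined on all of
$P$, and the maps $\Psi$ provide affine charts. From (\ref{dPhi}),
$$
\Omega'(\Psi,d\Psi)=e^{2s}\alpha,\qquad \Omega'(\Psi,A_0\Psi)=e^{2s}.
$$
The first equality gives $2\mu=d(e^{2s}\alpha)$. The second shows that
$e^{2s}$ is a quadratic polynomial in affine charts. Along $N$ we have
$\Psi=\Phi$, so (\ref{match}) applies. We have proved:

\begin{theorem}\label{flat}
Let $(M,\omega,\nabla)$ be as in Theorem \ref{local} and let $(N,\alpha)$
be a contact manifold over $M$. The manifold $P=N\times\R$, with the
symplectic form $\mu=\frac12d(e^{2s}\alpha)$, has a flat symplectic
connection $\nabla^1$ for which $\psi=e^{2s}$ has zero third covariant
derivative. On $N=\{\psi=1\}$ the form $\mu$ restricts to $\pi^*\omega$,
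and $\overline{\nabla_XY}$ is the component of
$\nabla^1_{\overline X}\overline Y$ in the $\mu$-orthogonal of $\partial_s$
and $\xi$.
\end{theorem}

For the bundle of Proposition \ref{bundle}, the space of orbits of $\xi$ is
$M$ itself, and the last sentence of the theorem says that $\omega$ and
$\nabla$ are the reductions of $\mu$ and $\nabla^1$.

\begin{corollary}\label{global}
Let $(M,\omega,\nabla)$ be a smooth simply connected symplectic manifold of
dimension $2n\ge4$ with a connection of Ricci-type. There are a flat
symplectic manifold $(P,\mu,\nabla^1)$ of dimension $2n+2$ and a function
$\psi$ on $P$ with $(\nabla^1)^3\psi=0$ such that $\{\psi=1\}$ is a circle
or line bundle over $M$ whose reduction is $(M,\omega,\nabla)$.
\end{corollary}

\begin{remark}
The formulas of \cite{CGS} can now be read off. Define a vector field $u$
and a function $f$ by $A\eps'=f\eps-u$, so that
$AX=\sigma X-\omega(u,X)\eps$. The components of $DA=0$ are
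\begin{gather*}
(\nabla_X\sigma)Y=\omega(u,Y)X+\omega(X,Y)u,\\
\nabla_Xu=fX-\sigma^2X,\qquad df=2\gamma(u,\cdot),
\end{gather*}
and they imply that $\tr\sigma^2+2f$ is constant. These are the identities
of \cite[Lemma 2.1]{CGS}, where $\rho=-2(n+1)\sigma$ and where $u$ and $f$
are $2(n+1)(2n+1)$ times ours. (The case $k=0$ of (\ref{closed}), which is
responsible for the first identity, appears in \cite[Lemma 3.1]{RT} and is
solved in that paper by taking traces.) Likewise
$\nabla^1\partial_s={\rm Id}$ and
\begin{gather*}
\nabla^1_{\overline X}\overline Y=\overline{\nabla_XY}
+\gamma(X,Y)\partial_s-\omega(X,Y)\xi,\\
\nabla^1_{\overline X}\xi=\overline{\sigma X}-\omega(u,X)\partial_s,
\qquad \nabla^1_\xi\xi=f\partial_s-\overline u .
\end{gather*}
So $\nabla^1$ is the induced connection of \cite[Section 6]{CGS}, if the
form $\nu$ in the formulas there is read as $\pi^*\omega$. The symplectic
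form used there is $2\mu$.
\end{remark}

\end{document}
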